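# Twisted modules and equivariantization by Galois descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of McRae's theorem on twisted modules and $G$-equivariantization for finite orbifolds of simple vertex operator superalgebras, with no additional hypothesis. Dedekind's lemma gives Galois descent for $V/V^G$. Descent gives an algebra isomorphism $V\boxtimes V\cong\prod_{g\in G}V$, and the idempotents of this product cut out the twisted sectors. The proof uses no duals, categorical dimensions, Schur–Weyl duality or density theorem.

## 1. Introduction

Let $V$ be a simple vertex operator superalgebra, and let $G$ be a finite group of automorphisms containing the parity involution $P_V$. Let $\mathcal C$ be an abelian category of strongly graded generalized $V^G$-modules that includes $V$ and has the vertex and braided tensor structure of [HLZ].

Write $\operatorname{Rep}V$ for the supercategory of $\mathbb Z/2$-graded objects of $\mathcal C$ with an even, unital, associative $V$-action. As in [M2], $(\operatorname{Rep}V)^G$ consists of the $G$-equivariant objects on which $P_V$ acts as the parity involution.

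**Theorem A** (McRae [M2, Main Theorem 1]).

1. Every object of $\operatorname{Rep}V$ is a direct sum of $g$-twisted $V$-modules, $g\in G$. In particular, every indecomposable object is $g$-twisted for some $g$.
2. $\operatorname{Rep}V$ is a braided $G$-crossed supercategory.
3. Induction $\mathcal C\to(\operatorname{Rep}V)^G$, $X\mapsto V\boxtimes X$, is an equivalence of braided tensor categories.

### Previous work

For rigid semisimple categories the result is due to Kirillov [K] and Müger [Mü]. See [DGNO] for the theory that starts from a given embedding $\operatorname{Rep}G\subset\mathcal C$. A variant of (1) for abelian $G$, without rigidity, is due to Carnahan and Miyamoto [CM].

McRae's proof is the only one I know in full generality. It has three substantial ingredients:

* Schur–Weyl duality [DLM] and the main theorem of [M1] embed $\operatorname{Rep}G$ in $\mathcal C$. This shows that $V$ is rigid of dimension $|G|$.
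* Projectors onto the twisted sectors are built from the coevaluation of $V$ and verified by long braid computations.
* Part (3) uses an analytic extension of a lemma of Dong and Mason [DM], together with the Jacobson density theorem.

More recently, Gainutdinov, Runkel and Wang [GRW, Theorem 5.19] generalized the projector method, assuming that the algebra is separable. Xu [X] constructed the crossed category directly for strongly rational $V$. Riesen [R] proved that the hypotheses of Theorem A hold for every simple $C_2$-cofinite vertex operator algebra of CFT type, and then applied McRae's theorem.

### What is new

The contribution is the proof. Sections 3 and 4 replace all three ingredients above, including the dependence on [M1]. The point is to reverse the order of the argument: the equivalence of categories in (3) follows from simplicity alone, and it implies (1).

Section 3 adapts Dedekind's lemma and the descent argument of Chase, Harrison and Rosenberg [CHR]. The idea of reducing (3) to the vanishing of modules without invariants is also in [M2]. Sections 5 and 6 give short verifications of the crossed structure and of the Jacobi identity. The structure maps there are those of [K, M2], and the contour argument is a finite-order version of the one in [M2]. Section 7 recovers the other two principal results of [M2]. No result of [M1] or [M2] is used.

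## 2. Conventions and the categorical statement

Let $\mathcal B$ be an abelian braided monoidal category, linear over a field $k$, whose tensor product is bilinear and right exact in each variable. We suppress associativity and unit constraints and write $c$ for the braiding. Let $(A,m,\iota)$ be a commutative algebra in $\mathcal B$, so $mc_{A,A}=m$.

We recall the standard theory of the category $\operatorname{Rep}A$ of left modules $(W,\mu_W)$; see [KO] and [CKM, §2]. It is abelian, with kernels and cokernels computed in $\mathcal B$. The same holds for bimodules. For modules $X,Y$ put
$$a_1=\mu_X\otimes1,\qquad a_2=(1\otimes\mu_Y)(c_{A,X}\otimes1)\ :\ A\otimes X\otimes Y\to X\otimes Y.$$
The tensor product $q:X\otimes Y\to X\otimes_AY$ is the cokernel of $a_1-a_2$, with the action induced by either $a_i$. Its associator is induced by that of $\mathcal B$. Its unit constraints are induced by $\mu_W$ and $\mu_Wc_{A,W}^{-1}$.

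Induction $\mathcal FX=A\otimes X$ is left adjoint to the forgetful functor, with unit $\eta=\iota\otimes1$. It is a monoidal functor. Its structure isomorphism $J:\mathcal F(X\otimes Y)\to\mathcal FX\otimes_A\mathcal FY$ is the unique $A$-linear map with $J\eta=q(\eta\otimes\eta)$.

Let $G$ be a finite subgroup of $\operatorname{Aut}(A)$ with $|G|$ invertible in $k$. For an object $W$ with a $G$-action, $W^G$ is the image of the averaging idempotent. Taking invariants is exact. We assume throughout that
$$\iota:\mathbf 1\to A^G\quad\text{is an isomorphism.}\tag{2.1}$$

An *equivariant module* is a module $W$ with a $G$-action $\varphi$ in $\mathcal B$ such that $\varphi_g\mu=\mu(g\otimes\varphi_g)$. These form an abelian category $\mathcal E$. We regard $\mathcal F$ as a functor to $\mathcal E$, with $\varphi_g=g\otimes1$.

For a module $W$ put
$$M_W=c_{W,A}c_{A,W},\qquad \nu_W=\mu_WM_W.$$
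The module is *$g$-twisted* if $\mu(g\otimes1)M_W=\mu$. By naturality this is equivalent to
$$\nu=\mu(g^{-1}\otimes1).\tag{2.2}$$
Let $\operatorname{Rep}^gA$ be the full subcategory of such modules. Finally, define the *Galois map*
$$\beta:A\otimes A\to\prod_{g\in G}A,\qquad\text{with components }\ \beta_g=m(1\otimes g).$$

**Theorem B.** Suppose that $A$ is simple as a left $A$-module or, more generally, that $\beta$ is an epimorphism. Then:

1. $\operatorname{Rep}A=\bigoplus_{g\in G}\operatorname{Rep}^gA$.
2. $\operatorname{Rep}A$ is a braided $G$-crossed category, with equivariantization $\mathcal E$.
3. $\mathcal F:\mathcal B\to\mathcal E$ is a braided monoidal equivalence.

## 3. Galois descent

**Lemma 1.** If $A$ is simple as a left module, then $\beta$ is an epimorphism.

*Proof.* Let $A_g$ be the bimodule $A$ with left action $m$ and right action $m(1\otimes g)$. It is simple. The map $\beta_g:A\otimes A\to A_g$ is an epimorphism of bimodules, where $A\otimes A$ has the outer actions.

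Suppose that $f:A_g\to A_h$ is an isomorphism of bimodules. Left linearity says $fm=m(1\otimes f)$. Precomposing with $c_{A,A}$ gives $fm=m(f\otimes1)$. Right linearity now gives
$$fm(1\otimes g)=m(f\otimes h)=fm(1\otimes h).$$
Cancel $f$ and precompose with $\iota\otimes1$ to get $g=h$.

So the image of $\beta$ is a sub-bimodule of $\bigoplus_gA_g$ with $|G|$ pairwise non-isomorphic simple quotients. By the Jordan–Hölder theorem it is all of $\bigoplus_gA_g$. ∎

From here to the end of Section 5, assume that $\beta$ is an epimorphism.

**Proposition 2.** The functor $\mathcal F:\mathcal B\to\mathcal E$ is an equivalence, with quasi-inverse $W\mapsto W^G$.

*Proof.* By (2.1), $\eta:X\to(\mathcal FX)^G$ is an isomorphism. For $W\in\mathcal E$, let $j:W^G\to W$ be the inclusion and consider the natural morphism
$$\Psi_W=\mu(1\otimes j):\mathcal F(W^G)\to W$$
in $\mathcal E$. Since $\Psi_W\eta=j$, it is an isomorphism on invariants.

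The map $t=\sum_g\varphi_g$ factors through $j$, so $\mu(1\otimes t\mu):A\otimes A\otimes W\to W$ factors through $\Psi_W$. By equivariance and associativity,
$$\mu(1\otimes t\mu)=\sum_g\mu(\beta_g\otimes\varphi_g).$$
The right side is the composite
$$A\otimes A\otimes W\xrightarrow{\ \beta\otimes1\ }\bigoplus_gA\otimes W\xrightarrow{\ (\mu(1\otimes\varphi_g))_g\ }W.$$
The first arrow is an epimorphism by right exactness. The second is one because its component at $g=1$ is $\mu$. Hence $\Psi_W$ is an epimorphism for every $W\in\mathcal E$.

Apply this to $K=\ker\Psi_W$. We have $K^G=0$, so $K$ is a quotient of $\mathcal F(0)=0$. Thus $\Psi_W$ is an isomorphism. ∎

Give $A\otimes A$ its usual algebra structure, with product $m_2=(m\otimes m)(1\otimes c_{A,A}\otimes1)$.

**Corollary 3.** The map $\beta:A\otimes A\to\prod_gA$ is an isomorphism of algebras.

*Proof.* Since $A$ is commutative, $m:A\otimes A\to A$ is an algebra homomorphism. Hence so is each $\beta_g$.

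Let $\Pi=\prod_gA$ have the diagonal left $A$-action, and make it equivariant by
$$\mathrm{pr}_g\,\varphi_h=h\,\mathrm{pr}_{h^{-1}g}.$$
A morphism $x$ into $\Pi$ is invariant exactly when $\mathrm{pr}_gx=g\,\mathrm{pr}_1x$ for all $g$. Thus $\Pi^G=A$, with inclusion $j=(g)_{g\in G}$. Then $\Psi_\Pi=\beta$, and Proposition 2 applies. ∎

## 4. The twisted sectors

The two maps $\mu$ and $\nu$ combine into an action of $A\otimes A$.

**Lemma 4.** For any module $W$, the map $\rho=\mu(1\otimes\nu)$ makes $W$ a module over the algebra $A\otimes A$. Every $A$-linear map is $(A\otimes A)$-linear.

*Proof.* First, $\kappa=\mu c_{W,A}$ is a right action commuting with $\mu$. Indeed, naturality, the hexagon identities and $mc_{A,A}=m$ give
$$\begin{aligned}
\kappa(\kappa\otimes1)&=\mu(m\otimes1)\,c_{W,A\otimes A}\,(1\otimes c_{A,A})=\kappa(1\otimes m),\\
\kappa(\mu\otimes1)&=\mu(mc_{A,A}\otimes1)(1\otimes c_{W,A})=\mu(1\otimes\kappa).
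\end{aligned}$$
Since $\nu=\kappa c_{A,W}$, every $\lambda:A\otimes W\to W$ satisfies
$$\nu(1\otimes\lambda)=\kappa(\lambda\otimes1)(1\otimes c_{A,W})(c_{A,A}\otimes1).$$
Take $\lambda=\nu$ and $\lambda=\mu$, and use the two identities for $\kappa$. This gives
$$\nu(1\otimes\nu)=\nu(m\otimes1),\qquad \nu(1\otimes\mu)=\mu(1\otimes\nu)(c_{A,A}\otimes1).$$
Consequently
$$\rho(1\otimes1\otimes\rho)=\mu(1\otimes\mu)\bigl(1\otimes1\otimes\nu(1\otimes\nu)\bigr)(1\otimes c_{A,A}\otimes1\otimes1)=\rho(m_2\otimes1).$$
The action is unital because $\mu$ and $\nu$ are. The last assertion follows from naturality of $M_W$. ∎

**Proof of Theorem B(1).** By Corollary 3 and Lemma 4, $W$ is a module over $\prod_gA$. The units of the factors are orthogonal central idempotents with sum $1$. They decompose $W$ into submodules $W_{(g)}$ on which $A\otimes A$ acts through $\beta_g$. Every $A$-linear map preserves this decomposition, and $W=W_{(g)}$ exactly when $\rho$ factors through $\beta_g\otimes1$.

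Suppose $\rho=\lambda(\beta_g\otimes1)$. Inserting $\iota$ in the second factor gives $\lambda=\mu$. Inserting $\iota$ in the first factor then gives $\nu=\mu(g\otimes1)$. Conversely, $\nu=\mu(g\otimes1)$ implies $\rho=\mu(\beta_g\otimes1)$.

By (2.2), the modules on which $A\otimes A$ acts through $\beta_g$ are therefore exactly the $g^{-1}$-twisted ones. ∎

We write $\pi_g$ for the projection of a module onto its $g$-twisted summand.

## 5. The crossed braiding

Recall that a *braided $G$-crossed structure* on a monoidal category $\bigoplus_g\mathcal D_g$ consists of the following.

* **Grading.** We have $\mathbf 1\in\mathcal D_1$ and $\mathcal D_g\otimes\mathcal D_h\subset\mathcal D_{gh}$.
* **Action.** There are monoidal functors $T_g$, with structure isomorphisms $\tau_g:T_g(X\otimes Y)\to T_gX\otimes T_gY$. They satisfy $T_1=\mathrm{id}$ and $T_gT_h=T_{gh}$ as monoidal functors, and $T_h\mathcal D_g\subset\mathcal D_{hgh^{-1}}$.
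* **Braiding.** For $X\in\mathcal D_g$ there are natural isomorphisms $R_{X,Y}:X\otimes Y\to T_gY\otimes X$ such that
$$\begin{aligned}
\tau_h\,T_h(R_{X,Y})&=R_{T_hX,T_hY}\,\tau_h,\\
R_{X\otimes Y,Z}&=(R_{X,T_hZ}\otimes1)(1\otimes R_{Y,Z})\qquad(Y\in\mathcal D_h),\\
(\tau_g\otimes1)R_{X,Y\otimes Z}&=(1\otimes R_{X,Z})(R_{X,Y}\otimes1).
\end{aligned}\tag{5.1}$$

For a supercategory, all these data are required to be even, and naturality carries the Koszul sign.

**Proof of Theorem B(2).**

*Grading.* The unit $A$ is $1$-twisted by commutativity. Let $X$ be $g$-twisted and $Y$ be $h$-twisted. By (2.2), $\mu_Xc_{X,A}=\mu_Xc_{A,X}^{-1}(1\otimes g^{-1})$. By the definition of $q$, we have $q(\mu_Xc_{A,X}^{-1}\otimes1)=q(1\otimes\mu_Y)$. Expanding the double braiding by the hexagon identities, we obtain
$$\begin{aligned}
\nu_{X\otimes_AY}(1\otimes q)&=q(\mu_Xc_{X,A}\otimes1)(1\otimes M_Y)(c_{A,X}\otimes1)\\
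&=q\bigl(1\otimes\nu_Y(g^{-1}\otimes1)\bigr)(c_{A,X}\otimes1)\\
&=qa_2(h^{-1}g^{-1}\otimes1\otimes1)\\
&=\mu_{X\otimes_AY}\bigl((gh)^{-1}\otimes q\bigr).
\end{aligned}$$
Since $1\otimes q$ is an epimorphism, $X\otimes_AY$ is $gh$-twisted.

*Action.* Put $T_g(W,\mu)=(W,\mu(g^{-1}\otimes1))$ and $T_gf=f$. Then $T_gT_h=T_{gh}$, and (2.2) shows that $T_h$ takes $g$-twisted modules to $hgh^{-1}$-twisted modules.

Replacing $X,Y$ by $T_gX,T_gY$ precomposes both $a_1$ and $a_2$ with $g^{-1}\otimes1\otimes1$. So the identity of $X\otimes Y$ induces a module isomorphism
$$\tau_g:T_g(X\otimes_AY)\to T_gX\otimes_AT_gY.$$
The unit isomorphism $T_gA\to A$ is $g$.

*Braiding.* Let $X$ be $g$-twisted and $Y$ arbitrary. Put $\theta=(g\otimes1)M_X$, so that $a_1(\theta\otimes1)=a_1$. Let $a_1',a_2'$ be the maps $a_i$ for the pair $(T_gY,X)$, and write $c=c_{X,Y}$. Naturality and the hexagon identities give
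$$ca_1=a_2'(1\otimes c),\qquad ca_2=(\mu_Y\otimes1)(1\otimes c)(M_X\otimes1)=a_1'(1\otimes c)(\theta\otimes1).\tag{5.2}$$
Therefore
$$c(a_1-a_2)=-(a_1'-a_2')(1\otimes c)(\theta\otimes1).$$
As $c$ and $\theta$ are invertible, $c$ induces an isomorphism of cokernels $R_{X,Y}:X\otimes_AY\to T_gY\otimes_AX$. It is $A$-linear by the first identity in (5.2).

*Coherence.* By right exactness, every iterated $\otimes_A$-product is a quotient of the corresponding $\otimes$-product. Two morphisms between such quotients are equal if they are induced by the same morphism of $\mathcal B$. Associators and the $\tau_g$ are induced by identities, $f\otimes_Af'$ is induced by $f\otimes f'$, and $R$ is induced by $c$.

It follows that $\tau_g$ and $R$ are natural, that $\tau_g$ respects associators, and that $\tau_gT_g(\tau_h)=\tau_{gh}$. The three identities (5.1) are induced by $c=c$ and the two hexagon identities of $\mathcal B$. The two unit axioms for $T_g$ are induced by $\mu_{T_gW}(g\otimes1)=\mu_W$ and its composite with $c_{A,W}^{-1}$. The unit isomorphisms compose by the group law of $G$.

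Finally, an isomorphism $\varphi_g:T_gW\to W$ is $A$-linear exactly when $\varphi_g\mu=\mu(g\otimes\varphi_g)$. So the equivariantization is $\mathcal E$. ∎

**Proof of Theorem B(3).** By the definition of the equivariantization, $g$ acts on $X\otimes_AY$ by the map induced by $\varphi_g\otimes\varphi_g$. The braiding $\widetilde R$ of $\mathcal E$ is $(\varphi_g\otimes_A1)R$ on the $g$-twisted summand of $X$. Hence it is induced by $\sum_g(\varphi_g\otimes\pi_g)c_{X,Y}$.

By Proposition 2, it remains to show that $J$ is equivariant and respects the braidings. An $A$-linear map out of an induced module is determined by its composite with $\eta$, and $\varphi_g\eta=\eta$. Thus
$$\varphi_g^{-1}J\varphi_g\,\eta=q(\eta\otimes\eta)=J\eta$$
shows that $J$ is equivariant. Likewise
$$\widetilde RJ\eta=q\sum_g(\varphi_g\eta\otimes\pi_g\eta)\,c=q(\eta\otimes\eta)\,c=J\,\mathcal F(c)\,\eta$$
shows that $\widetilde RJ=J\mathcal F(c)$. ∎

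## 6. Proof of Theorem A

Let $\mathcal B$ be the category of $\mathbb Z/2$-graded objects of $\mathcal C$, with even morphisms and the Koszul-signed braiding. We use four standard facts about vertex tensor categories and extensions. None of them involves a group action.

**(V1)** The functor $\boxtimes$ is right exact [HLZ, III, Proposition 4.26]. Morphisms $W_1\boxtimes W_2\to W_3$ correspond naturally to intertwining operators $\mathcal Y$. Precomposing with the double braiding replaces $\mathcal Y(\cdot,x)$ by $\mathcal Y(\cdot,e^{2\pi i}x)$ [CKM, §3.3].

**(V2)** The extension $V$ is a commutative algebra $A$ in $\mathcal B$. Its product corresponds to $Y$, and its unit is the inclusion of the subalgebra [HKL, Theorem 3.2], [CKL, Theorem 3.13].

**(V3)** An $A$-module structure on $W$ is an even intertwining operator $Y_W$ of type $\binom{W}{V\,W}$ with $Y_W(\mathbf 1,x)=1$ and
$$\langle w',Y_W(u,z)Y_W(v,r)w\rangle=\langle w',Y_W(Y(u,z-r)v,r)w\rangle\qquad(0<r<z<2r).$$
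For $r/2<z<r$, the right side then equals $(-1)^{|u||v|}\langle w',Y_W(v,r)Y_W(u,z)w\rangle$. Here $w'$ lies in the graded dual, and real logarithms are used [CKM, Proposition 3.46 and Remark 3.47].

**(V4)** These three series converge absolutely for $|z|>r$, for $0<|z-r|<r$, and for $0<|z|<r$, respectively. The first continues analytically along every path in $\mathbb C\setminus\{0,r\}$. This is part of the hypotheses of the tensor category construction [HLZ, VIII, Assumption 12.2 and §12.1].

**The hypotheses of Theorem B.** By (V1) and (V2), $G$ is a subgroup of $\operatorname{Aut}(A)$ and (2.1) holds. An $A$-submodule of $A$ is a parity-graded subspace of $V$ stable under all modes of all vertex operators. By skew-symmetry it is an ideal, so it is $0$ or $V$. Theorem B therefore applies.

**Odd morphisms.** The supercategory $\operatorname{Rep}V$ has the same objects as $\operatorname{Rep}A$, but also has odd morphisms. All the structure maps constructed above are even. Naturality of $c$ shows, exactly as before, that odd module maps commute with $\rho$, and hence with each $\pi_g$. The formula $T_gf=f$ also applies to odd maps. Naturality of $\tau_g$ and $R$, with the Koszul sign, descends through the quotient maps as in Section 5. So Theorem B(1) and (2) hold for the supercategory $\operatorname{Rep}V$. This proves A(2).

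**Parity.** If $X\in\mathcal C$ is regarded as purely even, then $P_V\otimes1$ is the parity involution of $\mathcal FX$. Conversely, suppose that $P_V$ acts on $W\in\mathcal E$ as its parity involution. Then $W^G$ is purely even, and $W\cong\mathcal F(W^G)$. Equivariant morphisms between such objects are automatically even. So the equivalence in Theorem B(3) restricts to $\mathcal C\simeq(\operatorname{Rep}V)^G$. This proves A(3).

**Twisted modules.** For A(1), it remains to match (2.2) with the vertex algebraic definition of a twisted module. Besides the grading, truncation, vacuum and $L(-1)$-derivative axioms, that definition requires
$$Y_W(gu,e^{2\pi i}x)=Y_W(u,x)\tag{6.1}$$
and the twisted Jacobi identity. For $gu=e^{2\pi i\alpha}u$, the Jacobi identity in components says that for all $p\in\alpha+\mathbb Z$ and $n\in\mathbb Z$,
$$\begin{aligned}
&\operatorname{Res}_{x_1}x_1^p\Bigl[(x_1-x_2)^nY_W(u,x_1)Y_W(v,x_2)-(-1)^{|u||v|}(-x_2+x_1)^nY_W(v,x_2)Y_W(u,x_1)\Bigr]\\
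&\qquad=\operatorname{Res}_{x_0}x_0^n(x_2+x_0)^p\,Y_W(Y(u,x_0)v,x_2).
\end{aligned}\tag{6.2}$$
Since $g$ has finite order, such eigenvectors $u$ span $V$, and $\alpha$ is rational.

**Lemma 5.** The objects of $\operatorname{Rep}^gA$ are exactly the $g$-twisted $V$-modules whose underlying $V^G$-module lies in $\mathcal C$.

*Proof.* By (V1), condition (2.2) is equivalent to (6.1).

Let $W\in\operatorname{Rep}^gA$. All axioms except (6.2) hold because $W$ lies in $\mathcal C$ and $Y_W$ is a unital intertwining operator satisfying (6.1).

A matrix coefficient of $x^\alpha Y_W(u,x)$ is a finite sum $\sum_sx^sb_s(\log x)$ with polynomials $b_s$. By (6.1), $e^{2\pi is}b_s(y+2\pi i)=b_s(y)$. If $b_s\ne0$, the leading coefficient forces $s\in\mathbb Z$, and then periodicity forces $b_s$ to be constant. So $x^\alpha Y_W(u,x)$ involves only integral powers of $x$.

Fix $r>0$ and consider
$$\begin{aligned}
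f_\infty(z)&=z^\alpha\langle w',Y_W(u,z)Y_W(v,r)w\rangle,&&|z|>r,\\
f_0(z)&=(-1)^{|u||v|}z^\alpha\langle w',Y_W(v,r)Y_W(u,z)w\rangle,&&0<|z|<r,\\
f_r(z)&=z^\alpha\langle w',Y_W(Y(u,z-r)v,r)w\rangle,&&0<|z-r|<r,
\end{aligned}$$
with the principal branch of $z^\alpha$ in the last line. Each is a convergent Laurent series, hence single-valued on its domain. By (V3) they are analytic continuations of one another. By (V4), the common germ of $f_0$ and $f_r$ at $3r/4$ continues along every path in $\mathbb C\setminus\{0,r\}$.

The fundamental group of this domain is generated by the circles $|z|=3r/4$ and $|z-r|=r/4$. These lie in the domains of $f_0$ and $f_r$, respectively. So the three functions are restrictions of one holomorphic function $f$ on $\mathbb C\setminus\{0,r\}$.

The residue theorem for $z^{p-\alpha}(z-r)^nf(z)$ now gives the $(w',w)$ matrix coefficient of (6.2) at $x_2=r$. By the grading restrictions, each side is a finite sum of powers of $x_2$. Since $r>0$ is arbitrary, (6.2) follows.

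Conversely, let $W$ be a $g$-twisted $V$-module lying in $\mathcal C$. For $u\in V^G$, (6.2) says that $Y_W$ is a $V^G$-intertwining operator. For a general eigenvector $u$ and $w\in W$, take $p$ so large that the second term of (6.2) kills $w$ for all $n$. Then
$$(x_0+x_2)^p\langle w',Y_W(u,x_0+x_2)Y_W(v,x_2)w\rangle=(x_2+x_0)^p\langle w',Y_W(Y(u,x_0)v,x_2)w\rangle.$$
The powers of $x_0$ are bounded above on the left and below on the right. So both sides equal a finite sum of monomials $H(x_0,x_2)$. Both series in the displayed identity of (V3) are therefore expansions of $z^{-p}H(z-r,r)$, and $W$ is an $A$-module. It is $g$-twisted by (6.1). ∎

Together with Theorem B(1), this proves A(1) and completes the proof of Theorem A. ∎

## 7. The other two principal results of [M2]

### The categorical theorem

In [M2, Theorem 3.3], simplicity is replaced by other hypotheses. Besides (2.1), one assumes:

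* $\operatorname{Hom}(\mathbf 1,A)=k\iota$;
* $A$ is self-dual with evaluation $\varepsilon m$ and coevaluation $i$, where $\varepsilon:A\to A^G=\mathbf 1$ is the averaging projection;
* $mi=|G|\iota$.

Theorem B covers this case as well.

**Proposition 6.** Under these hypotheses $\beta$ is a split epimorphism.

*Proof.* By duality, $D\mapsto(\varepsilon m\otimes1)(1\otimes D)$ is a bijection $\operatorname{Hom}(A,A\otimes A)\to\operatorname{Hom}(A\otimes A,A)$. It sends both $(m\otimes1)(1\otimes i)$ and $(1\otimes m)(i\otimes1)$ to $m$. These are therefore the same morphism $\Delta$.

Write $\beta_gi=t_g\iota$ with $t_g\in k$. The two formulas for $\Delta$ give $\beta_g\Delta=t_g1_A=t_gg$. Hence $t_g=0$ for $g\ne1$, while $t_1=|G|$. It follows that
$$\beta_g(1\otimes h^{-1})\Delta=\beta_{gh^{-1}}\Delta=|G|\,\delta_{g,h}1_A.$$
So the maps $|G|^{-1}(1\otimes h^{-1})\Delta$ are the components of a right inverse of $\beta$. ∎

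### Orbifold rationality

As in [M2], this application uses two external results. First, if $V$ is strongly rational and $g$ has finite order, then $V^{\langle g\rangle}$ is strongly rational [CM]. Second, the grading-restricted generalized modules of a $C_2$-cofinite vertex operator algebra of CFT type have the tensor structure of [HLZ], by [H].

**Corollary 7** ([M2, Main Theorem 2]). In Theorem A, suppose that $V$ is a strongly rational vertex operator algebra. Then $\mathcal C$ is semisimple. In particular, if $V^G$ is $C_2$-cofinite, it is strongly rational.

*Proof.* In the setting of Theorem B, we claim that all epimorphisms split in $\mathcal B$ if and only if they all split in $\operatorname{Rep}A$.

Suppose they split in $\mathcal B$. Then induced modules are projective, by adjunction. Any module $W$ is a summand of $\bigoplus_gT_gW$. This sum is equivariant under permutation of the summands, so it is induced, by Proposition 2. Hence $W$ is projective. Conversely, let $f$ be an epimorphism in $\mathcal B$. If $s$ splits $\mathcal Ff$, then $(\varepsilon\otimes1)s\eta$ splits $f$. This proves the claim.

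Apply the claim first to $\langle g\rangle$ and the semisimple category of $V^{\langle g\rangle}$-modules. By Lemma 5, every even surjection of $g$-twisted $V$-modules splits. Now return to $G$ and $\mathcal C$. By the decomposition into sectors, every epimorphism in $\operatorname{Rep}A$ splits. By the claim, so does every epimorphism in $\mathcal C$.

Twisted modules have finite length, since they do over $V^{\langle g\rangle}$. As $\mathcal F$ is exact and faithful, objects of $\mathcal C$ also have finite length. Thus $\mathcal C$ is semisimple.

Finally, $V^G$ is of CFT type and is simple [DM]. It is self-contragredient, since the invariant form of $V$ restricts nontrivially to it. If it is $C_2$-cofinite, take $\mathcal C$ to be the category of all its grading-restricted generalized modules. For a $C_2$-cofinite algebra of CFT type, semisimplicity of this category implies rationality [CM, Lemma 3.6 and Proposition 3.7]. ∎

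The $C_2$-cofiniteness hypothesis in the last assertion is now known to hold automatically [R].
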